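# A short Fourier proof of Besov regularity for the fractional Laplacian in Lipschitz domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Borthagaray and Nochetto on Besov regularity for the fractional Dirichlet problem in bounded Lipschitz domains, including the dependence of the constants on $s$. We cut off the solution, test its equation with a first difference, and average over the step. Taking the largest of finitely many numbers then replaces the bootstrap of the earlier proofs. The same lemma gives the optimal shift $B^{1/2-s}_{2,1}\to B^{s+1/2}_{2,\infty}$. We also show that the blow-up of the constants at $s=1/2$ is sharp.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge1$, be a bounded Lipschitz domain and let $0<s<1$. Functions on physical space are real-valued, and the Fourier transform is unitary. Put
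$$
\langle\xi\rangle=1+|\xi|,\qquad \|v\|_t=\|\langle\xi\rangle^t\hat v\|_{L^2},\qquad (g,v)=\int\hat g\,\overline{\hat v}\,d\xi .
$$
Thus $\|\cdot\|_t$ is a norm on $H^t=H^t(\mathbb R^d)$. The integral fractional Laplacian $A=(-\Delta)^s$, with its usual normalization, is the Fourier multiplier $|\xi|^{2s}$.

Let $\widetilde H^s(\Omega)=\{v\in H^s:\operatorname{supp}v\subset\overline\Omega\}$. The weak solution of $Au=f$ in $\Omega$, with $u=0$ outside $\Omega$, is defined by
$$
u\in\widetilde H^s(\Omega),\qquad (Au,v)=(f,v)\quad\text{for all }v\in\widetilde H^s(\Omega). \tag{1}
$$
Data in $L^2(\Omega)$ are extended by zero. For $0<\sigma<2$ we use the Besov norm of [7]:
$$
\|v\|_{B^\sigma_{2,\infty}}=\sup_{t>0}t^{-\sigma/2}K(t,v),\qquad
K(t,v)=\inf_{v=v_0+v_1}\big(\|v_0\|_{L^2(\mathbb R^d)}^2+t^2\|v_1\|_{H^2(\mathbb R^d)}^2\big)^{1/2}.
$$
The space $\dot B^\sigma_{2,\infty}(\Omega)$ consists of the functions supported in $\overline\Omega$ for which this norm is finite.

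**Theorem 1** (Borthagaray–Nochetto [7, Theorem 1.1]). *There is $C=C(\Omega,d)$ with the following property. Let $f\in L^2(\Omega)$ and let $u$ solve (1). If $s\ne1/2$ and $r=\min\{s,1/2\}$, then*
$$
\|u\|_{\dot B^{s+r}_{2,\infty}(\Omega)}\le\frac{C}{\sqrt{|1-2s|}}\,\|f\|_{L^2(\Omega)}.
$$
*If $s=1/2$, then for every $0<\varepsilon<1$,*
$$
\|u\|_{\dot B^{1-\varepsilon}_{2,\infty}(\Omega)}\le\frac{C}{\sqrt\varepsilon}\,\|f\|_{L^2(\Omega)}.
$$

### Previous work

The proof in [7] adapts Savaré's version [15] of Nirenberg's difference quotient method [13]. It compares the energy of $u$ with that of a localized translate $\phi\,u(\cdot+h)+(1-\phi)u$. Akagi, Schimperna, Segatti and Spinolo [2] had earlier obtained a weaker Besov estimate from such translates and commutator bounds.

Borthagaray, Li and Nochetto [6] use $u(x+\phi(x)h)$ instead. This simplifies the argument, covers quasilinear operators, and gives the optimal shift (Theorem 2 below) for all $s\in(0,1)$. It is the simplest previous approach to the endpoint estimates known to me. Both [6] and [7] rely on:

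- a characterization of Besov norms by second differences along cones;
- reiteration and localization lemmas for these norms;
- estimates for the localized translation in Besov spaces, and for its effect on the nonlocal energy;
- an infinite bootstrap in the regularity exponent, with control of the constants.

The constants in Theorem 1 are obtained in [7] with a sharp Marchaud inequality. The recent paper [5] applies the same machinery to another nonlinear operator.

Other approaches stop short of the endpoint. Faustmann, Marcati, Melenk and Schwab [10] apply Savaré's method to the Caffarelli–Silvestre extension. Colombo, Fernández-Real and Ros-Oton [9] deduce $u\in H^\beta$ for $\beta<s+r$ from a fractional Dahlberg theorem. Ma and Yang [11] prove $W^{\beta,p}$ estimates, again for $\beta<s+r$.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It uses none of the four ingredients listed above, no Marchaud inequality and no interpolation theorem. Its tools are a partition of unity, Plancherel's theorem, the Cauchy–Schwarz and Young inequalities, and the Riemann–Lebesgue lemma.

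From Savaré we keep the idea of translating along an inward cone. However, we localize the *solution*, as is customary in interior regularity theory (see [3]), and leave the translations unmodified. They are then Fourier multipliers, like $A$. The equation gives a quadratic inequality between finitely many frequency blocks, which is solved in one line. The three cases of Theorem 1 come from the three behaviours of the geometric sum $\sum_{j\le n}2^{j(1-2s)}$.

Sections 3 and 4 are complements and are not needed for Theorem 1. Section 3 derives the optimal shift from the same lemma. Section 4 shows that the factors $|1-2s|^{-1/2}$ and $\varepsilon^{-1/2}$ cannot be improved.

## 2. Proof of Theorem 1

Throughout, $C$ and $c$ are positive constants depending only on $\Omega$ and $d$. In Steps 1–3 we allow any $f\in H^{-s}(\mathbb R^d)$.

We use the inequality $\langle\xi\rangle\le\langle\xi-\eta\rangle\langle\eta\rangle$. Together with Young's convolution inequality, it shows that multiplication by $\phi\in C_c^\infty(\mathbb R^d)$ is bounded on every $H^t$.

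### Step 1. The energy estimate

If $v\in\widetilde H^s(\Omega)$, then $|\hat v(\xi)|^2\le|\overline\Omega|\,\|v\|_0^2$. So for some $\delta=\delta(\Omega,d)\in(0,1]$, the ball $\{|\xi|<\delta\}$ carries at most half of $\int|\hat v|^2$. Hence $\|v\|_0^2\le2\delta^{-2}(Av,v)$. Since $\langle\xi\rangle^{2s}\le4(1+|\xi|^{2s})$, we get
$$
\|v\|_s^2\le C\,(Av,v)\qquad\text{for all }v\in\widetilde H^s(\Omega). \tag{2}
$$
Therefore (1) has a unique solution, and $\|u\|_s\le C\|f\|_{-s}$.

### Step 2. Cutting off the solution

For each point of $\overline\Omega$ there are an open neighbourhood $W$ and an open ball $D\subset\mathbb R^d$ such that
$$
(W\cap\overline\Omega)+th\subset\overline\Omega\qquad\text{for all }h\in D,\ 0\le t\le1. \tag{3}
$$
This is clear at interior points. Near a boundary point, $\Omega$ is given in suitable coordinates by $x_d>\gamma(x')$, with $\gamma$ an $L$-Lipschitz function. There we take $W$ small, and take for $D$ a small ball near the origin inside the cone $\{h_d>L|h'|\}$.

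Cover $\overline\Omega$ by finitely many such sets $W$. Choose functions $\phi\in C_c^\infty(W)$ whose sum is $1$ on $\overline\Omega$. It suffices to estimate each $w=\phi u$. Testing (1) with $\phi v$ gives
$$
(Aw,v)=(g,v)\quad\text{for all }v\in\widetilde H^s(\Omega),\qquad g=\phi f+[A,\phi]u, \tag{4}
$$
where $[A,\phi]u=A(\phi u)-\phi Au$. We claim that
$$
\|[A,\phi]u\|_{1-s}\le C\|u\|_s\le C\|f\|_{-s}. \tag{5}
$$

The Fourier transform of $[A,\phi]u$ is
$$
(2\pi)^{-d/2}\int\big(|\xi|^{2s}-|\eta|^{2s}\big)\,\hat\phi(\xi-\eta)\,\hat u(\eta)\,d\eta .
$$
Let $p=\max\{|\xi|,|\eta|\}$ and $q=\min\{|\xi|,|\eta|\}$. Since $1-x^{2s}\le1-x^2\le2(1-x)$ on $[0,1]$, we have $p(p^{2s}-q^{2s})\le2(p-q)p^{2s}$. Add the trivial bound $p^{2s}-q^{2s}\le p^{2s}$ and divide by $1+p$. This gives
$$
\big||\xi|^{2s}-|\eta|^{2s}\big|\le2\langle\xi-\eta\rangle(1+p)^{s-1}(1+p)^s\le2\langle\xi-\eta\rangle^2\langle\xi\rangle^{s-1}\langle\eta\rangle^s,
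$$
because $\langle\xi\rangle\le1+p\le\langle\xi-\eta\rangle\langle\eta\rangle$. As $\langle\cdot\rangle^2\hat\phi\in L^1$, Young's inequality proves (5).

### Step 3. The key estimate

For integers $k\ge0$ define the frequency tails and shells
$$
T_k=\{\xi:\langle\xi\rangle\ge2^k\},\qquad S_k=T_k\setminus T_{k+1}.
$$
Note that $T_0=\mathbb R^d$.

**Lemma.** *Let $w,g$ be as in Step 2. Fix $n\ge0$, and partition $\mathbb R^d$ into the sets $E_j=S_j$ for $0\le j<n$ and $E_n=T_n$. Then*
$$
2^{n(s+1/2)}\|\hat w\|_{L^2(T_n)}\le C\sum_{j=0}^n2^{j/2}\,\|\langle\xi\rangle^{-s}\hat g\|_{L^2(E_j)}. \tag{6}
$$

*Proof.* Put $U=\langle\xi\rangle^s|\hat w|$ and $V=\langle\xi\rangle^{-s}|\hat g|$. Both belong to $L^2$. We first show that
$$
2^k\int_{T_k}U^2\,d\xi\le C\int\min\{2^k,\langle\xi\rangle\}\,UV\,d\xi\qquad\text{for all }k\ge0. \tag{7}
$$
For $k=0$, take $v=w$ in (4) and use (2).

Let $k\ge1$ and $h\in D$. By (3), the function $v=w-w(\cdot-2^{-k}h)$ belongs to $\widetilde H^s(\Omega)$. Its Fourier transform is $(1-e^{-i2^{-k}h\cdot\xi})\hat w$. Insert $v$ in (4), take real parts, and use $|1-e^{i\theta}|\le\min\{2,|\theta|\}$:
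$$
\int\big(1-\cos(2^{-k}h\cdot\xi)\big)\,|\xi|^{2s}|\hat w|^2\,d\xi\le C\int\min\{1,2^{-k}\langle\xi\rangle\}\,UV\,d\xi .
$$
Now average over $h\in D$. The first factor on the left becomes $m(2^{-k}\xi)$, where
$$
m(\zeta)=\frac1{|D|}\int_D\big(1-\cos(h\cdot\zeta)\big)\,dh\ \ge0 .
$$
The function $m$ is continuous and is positive for $\zeta\neq0$. It tends to $1$ at infinity by the Riemann–Lebesgue lemma. Hence $m\ge c$ on $\{|\zeta|\ge1/2\}$. On $T_k$ we have $|\xi|\ge\langle\xi\rangle/2\ge2^{k-1}$, and so $m(2^{-k}\xi)|\xi|^{2s}\ge\frac c4\langle\xi\rangle^{2s}$. This proves (7).

Next consider the finite numbers
$$
a_j=2^{j/2}\|U\|_{L^2(E_j)},\qquad b_j=2^{j/2}\|V\|_{L^2(E_j)}\qquad(0\le j\le n).
$$
Choose $k\le n$ for which $a_k$ is largest. We have $E_k\subset T_k$. Also $\min\{2^k,\langle\xi\rangle\}\le2^{j+1}$ on every $E_j$; for $j=n$ this holds because $k\le n$. So (7) and the Cauchy–Schwarz inequality give
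$$
a_k^2\le C\sum_{j=0}^na_jb_j\le C\,a_k\sum_{j=0}^nb_j .
$$
Therefore $a_n\le a_k\le C\sum_jb_j$. The left side of (6) is at most $a_n$. ∎

### Step 4. Summing a geometric series

Let $f\in L^2(\Omega)$. By (4) and (5), $\|g\|_0\le C\|f\|_0$. In (6), bound $\langle\xi\rangle^{-s}$ by $2^{-js}$ on $E_j$ and apply Cauchy–Schwarz to the sum. Adding the finitely many pieces $w$, we obtain
$$
\|\hat u\|_{L^2(T_n)}\le C\,2^{-n(s+1/2)}\Big(\sum_{j=0}^n2^{j(1-2s)}\Big)^{1/2}\|f\|_0\qquad(n\ge0). \tag{8}
$$

For $0<\alpha\le1$ we have $\sum_{j\ge0}2^{-j\alpha}\le2/\alpha$. Hence
$$
\sum_{j=0}^n2^{j(1-2s)}\le
\begin{cases}
\dfrac{2}{2s-1}, & s>1/2,\\[2mm]
\dfrac{2}{1-2s}\,2^{n(1-2s)}, & s<1/2,\\[2mm]
\dfrac{2}{\varepsilon}\,2^{2n\varepsilon}, & s=1/2.
\end{cases}
$$
In the last case we used $1\le2^{2n\varepsilon}2^{-j\varepsilon}$ for $j\le n$. In each case, therefore,
$$
\|\hat u\|_{L^2(T_n)}\le M\,2^{-n\sigma}\qquad\text{for all }n\ge0, \tag{9}
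$$
where $\sigma\in(0,3/2)$ is the exponent in Theorem 1 and $M$ is the corresponding right-hand side.

It remains to check that (9) implies $K(t,u)\le CMt^{\sigma/2}$. For $t\ge1$, use $K(t,u)\le\|u\|_0\le M$. For $t<1$, choose $n$ with $4^{-n}\le t<4^{1-n}$, and split $u=u_0+u_1$ with $\hat u_0=\mathbf 1_{T_n}\hat u$. Since $2-\sigma\ge1/2$,
$$
K(t,u)\le M2^{-n\sigma}+Ct\sum_{j<n}4^j\,M2^{-j\sigma}\le CM2^{-n\sigma}\le CMt^{\sigma/2}.
$$
As $u$ is supported in $\overline\Omega$, Theorem 1 is proved. ∎

## 3. The optimal shift

We use the standard dyadic norm
$$
\|F\|_{B^\tau_{2,1}}=\sum_{j\ge0}2^{j\tau}\|\hat F\|_{L^2(S_j)}.
$$
The space $B^\tau_{2,1}(\Omega)$ consists of restrictions to $\Omega$, normed by the infimum over all extensions. In (1), $f$ may be replaced by any extension in $H^{-s}$, because $C_c^\infty(\Omega)$ is dense in $\widetilde H^s(\Omega)$ [12, Theorem 3.29].

**Theorem 2** ([7, Theorem 1.2] for $s>1/2$; [6] in general). *For all $0<s<1$, the solution of (1) satisfies*
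$$
\|u\|_{\dot B^{s+1/2}_{2,\infty}(\Omega)}\le C(\Omega,d)\,\|f\|_{B^{1/2-s}_{2,1}(\Omega)}.
$$

*Proof.* Write $N(F)=\|F\|_{B^{1/2-s}_{2,1}}$, and let $f$ also denote an extension of the datum. The triangle and Cauchy–Schwarz inequalities give
$$
\|F\|_{-s}\le N(F)\le\sqrt2\,\|F\|_{1-s}.
$$
So (5) yields $N([A,\phi]u)\le CN(f)$.

Define $f_k$ by $\hat f_k=\mathbf 1_{S_k}\hat f$. Multiplication by $\phi$ is bounded on $H^1$ and on $H^{-1}$, so
$$
\|\widehat{\phi f_k}\|_{L^2(S_j)}\le C\,2^{-|j-k|}\|\hat f\|_{L^2(S_k)}.
$$
Since $|1/2-s|\le1/2$, summing gives $N(\phi f)\le CN(f)$. Hence $N(g)\le CN(f)$.

Splitting $E_n$ into shells shows that the sum in (6) is at most $N(g)$. Thus (9) holds with $\sigma=s+1/2$ and $M=CN(f)$. Conclude as in Step 4 and take the infimum over extensions. ∎

**Remark on norms.** To track constants near $s=1/2$, the paper [7] norms $B^\tau_{2,1}(\Omega)$ as $(H^{-1}(\Omega),H^1(\Omega))_{(1+\tau)/2,1}$. Theorem 2 also holds in that norm, with a constant independent of $s$. Indeed, a single extension operator is bounded from $H^t(\Omega)$ to $H^t(\mathbb R^d)$ for $t=\pm1$ [14], and the interpolation parameter stays in $[1/4,3/4]$. The description $(L^2(\Omega),H^{-1}(\Omega))_{-\tau,1}$, also given in [7], yields an equivalent norm for each fixed $\tau<0$, though not uniformly as $\tau\to0$. Theorem 1 does not involve these choices.

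## 4. The constants in Theorem 1 are sharp

**Proposition 3.** *Let $\Omega=(0,2)\subset\mathbb R$ and $1/4\le s\le3/4$. Let $\sigma$ be the exponent in Theorem 1. The norm of the solution operator $L^2(\Omega)\to\dot B^\sigma_{2,\infty}(\Omega)$ is at least $c\,|1-2s|^{-1/2}$ if $s\ne1/2$, and at least $c\,\varepsilon^{-1/2}$ if $s=1/2$. Here $c>0$ is an absolute constant.*

*Proof.* We use the classical Green function of the interval [4] (see also [1, 8]). The solution is $u(x)=\int_0^2G(x,y)f(y)\,dy$, where
$$
G(x,y)=\frac{|x-y|^{2s-1}}{4^s\,\Gamma(s)^2}\int_0^{\rho}\frac{t^{s-1}}{\sqrt{1+t}}\,dt,\qquad \rho=\frac{x(2-x)\,y(2-y)}{|x-y|^2}.
$$
If $0<2x\le y\le1$, then $y/2\le|x-y|\le y$ and $\rho\ge x/y$. Hence $G(x,y)\ge c\,x^sy^{s-1}$.

For $0<h<1/2$, take $f(y)=y^{s-1}\mathbf 1_{(2h,1)}(y)$ and put
$$
I=\|f\|_0^2=\int_{2h}^1y^{2s-2}\,dy.
$$
Then $u(x)\ge c\,x^sI$ on $(0,h)$. For $-h<x<0$, the second difference $u(x+h)-2u(x)+u(x-h)$ equals $u(x+h)$. For any splitting $u=u_0+u_1$, its $L^2(\mathbb R)$ norm is at most $4\|u_0\|_0+h^2\|u_1''\|_0$. Consequently
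$$
c\,h^{s+1/2}I\le\|u\|_{L^2(0,h)}\le CK(h^2,u)\le Ch^\sigma\|u\|_{B^\sigma_{2,\infty}}.
$$
So the square of the operator norm is at least $c\,h^{2s+1-2\sigma}I$.

- If $s>1/2$, then $h^{2s+1-2\sigma}I=I\to1/(2s-1)$ as $h\to0$.
- If $s<1/2$, then $h^{2s+1-2\sigma}I=h^{1-2s}I\to2^{2s-1}/(1-2s)$ as $h\to0$.
- If $s=1/2$, choose $2h=e^{-1/\varepsilon}$. Then $h^{2s+1-2\sigma}I=h^{2\varepsilon}/\varepsilon\ge(2e)^{-2}/\varepsilon$. ∎

For $s=1/2$ and $\sigma=1$, the same computation gives the lower bound $c\log(1/(2h))$, which is unbounded as $h\to0$. So no estimate from $L^2(\Omega)$ to $\dot B^1_{2,\infty}(\Omega)$ holds for $s=1/2$, even on an interval.
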